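\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{proposition}{Proposition}

\def\re{\mathbb R}
\def\C{\mathscr C}
\def\A{\mathscr A}
\def\D{\mathscr D}

\begin{document}

\title{A short proof of the characterization of order preserving and order
reversing operators on convex functions in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iusem, Reem and Svaiter, extending a theorem of Artstein-Avidan and Milman,
showed that every order automorphism of the lower semicontinuous proper convex
functions on a Banach space has the form
$T(f)(x)=\tau f(Ex+c)+\langle w,x\rangle+\beta$. We give a short,
self-contained proof. Once $T$ is normalized so that $T(0)=0$, it has the form
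$T(f)=g\circ f\circ\varphi$, and applying it to a single family of parallel
affine functions shows that $g$ is additive. The affineness of $\varphi$ is
then immediate. The proof uses neither the fundamental theorem of affine
geometry nor the bidual, and it treats all nonzero Banach spaces at once. The
characterizations of order preserving involutions and of fully order reversing
operators follow.
\end{abstract}

\section{Introduction}\label{s1}

Artstein-Avidan and Milman \cite{AM} discovered that the Fenchel conjugation on
$\re^n$ is determined, up to affine modifications, by its effect on the
pointwise order. Iusem, Reem and Svaiter \cite{IRS} carried this result over to
an arbitrary real Banach space $X$. Let $\C(X)$ be the set of lower
semicontinuous proper convex functions on $X$. The main theorem of \cite{IRS}
says that a bijection $T$ of $\C(X)$ which preserves the order in both
directions is given by
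$$
T(f)(x)=\tau f(Ex+c)+\langle w,x\rangle+\beta,
$$
where $\tau>0$, $E$ is a continuous automorphism of $X$, $c\in X$, $w\in X^*$
and $\beta\in\re$. Composing with the conjugation gives the order reversing
version. The purpose of this paper is to give a simpler proof of these results.

Related characterizations have been obtained for:
\begin{itemize}
\item[i)] convex functions on convex subsets of $\re^n$, by Artstein-Avidan,
Florentin and Milman \cite{AFM};
\item[ii)] order reversing maps of $\C(X)$ onto itself, and order preserving
maps on cones of sublinear functions, by Cheng and Luo \cite{CL};
\item[iii)] convex functions on convex subsets of locally convex spaces, by
Leung \cite{Leu};
\item[iv)] function spaces stable under suprema, including $\C(X)$ for locally
convex $X$, by Aubin-Frankowski and Gaubert \cite{AG}, through a general theory
of irreducible elements.
\end{itemize}
As pointed out in the introduction of \cite{AG}, the earlier work on convex
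functions rests on the fundamental theorem of affine geometry: in dimension at
least two, bijections which preserve lines are affine. (We know \cite{Leu} only
through that account, and we have not examined the proofs of the convex case in
\cite{AG} and \cite{CL}. Our detailed comparison is with \cite{IRS}.)

The proof in \cite{IRS} studies the action of $T$ on the slope and on the
constant term of an affine function. A quasiconvexity argument shows that the
map on slopes preserves segments, so that the fundamental theorem of affine
geometry applies to it. Further arguments show that the map on constant terms
is affine and that both maps are continuous. This yields a formula in $X^{**}$,
which must then be brought back to $X$. The case $\dim X=1$ is quoted from
\cite{AM}.

Our proof replaces these steps by the following observation. The operator $T$
preserves both the affine functions and the functions which are finite at just
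one point. The first fact allows us to assume that $T$ maps constants to
constants. The second then gives $T(f)=g\circ f\circ\varphi$, where
$g:\re\to\re$ \emph{does not depend on the point}. Since $T$ takes parallel
affine functions to parallel affine functions, $g$ solves Cauchy's equation, and
so it is linear. Hence $u\circ\varphi$ is continuous and affine for every
$u\in X^*$, which forces $\varphi$ to be continuous and affine.

The two families of test functions are not new: both appear in \cite{AM}, and
the invariance of the affine functions is also proved in \cite{IRS}. Recognizing
them by the comparability of their minorants or majorants, as we do in
Proposition \ref{p1}, is the method of \cite[Section 4]{AFM}. Using one-point
functions to obtain a pointwise representation of $T$ is likewise an idea found
in \cite{AFM} and \cite{AG}. Our contribution is to combine the two families
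with the normalization $T(0)=0$, so that no theorem of affine geometry is needed
(Propositions \ref{p2} and \ref{p3}). No result of the papers just mentioned is
used in the proofs.

\section{The order preserving case}\label{s2}

Throughout, $X\neq\{0\}$ is a real Banach space with dual $X^*$, and
$\langle u,x\rangle=u(x)$. The set $\C(X)$ consists of the convex lower
semicontinuous functions $f:X\to\re\cup\{+\infty\}$ which are not identically
$+\infty$, ordered pointwise. Two functions are \emph{comparable} if one of them
majorizes the other, and a \emph{chain} is a set of pairwise comparable
functions. A \emph{continuous automorphism} of $X$ is a continuous linear
bijection of $X$; its inverse is continuous by the closed graph theorem.

Let $\A\subset\C(X)$ be the set of continuous affine functions. It contains
$X^*$, and it contains $\re$ as the set of constant functions. Besides the
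closed graph theorem, we need two standard consequences of the Hahn--Banach
theorem: $X^*$ separates the points of $X$, and
\begin{equation}\label{sup}
f=\sup\{h\in\A: h\le f\}\qquad\text{for all } f\in\C(X)
\end{equation}
(see \cite[Chapters 1 and 2]{Bre} and \cite[Chapter I, Proposition 3.1]{ET}).

\begin{Def}\label{d1}
An operator $T:\C(X)\to\C(X)$ is {\rm order preserving} if $f\le k$ implies
$T(f)\le T(k)$. It is {\rm fully order preserving} if it is onto and
$f\le k\Leftrightarrow T(f)\le T(k)$ for all $f,k\in\C(X)$.
\end{Def}

A fully order preserving operator is clearly bijective, and its inverse is fully
order preserving.

For $x\in X$ and $r\in\re$, let $\delta_{x,r}\in\C(X)$ be equal to $r$ at $x$
and to $+\infty$ elsewhere, and let $\D$ be the set of all these functions. We
will use three evident facts:
\begin{itemize}
\item[(a)] two members of $\A$ are comparable if and only if they differ by a
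constant (a nonconstant affine function takes both signs);
\item[(b)] $\delta_{x,r}$ and $\delta_{x',r'}$ are comparable if and only if
$x=x'$;
\item[(c)] $f\le\delta_{x,r}$ if and only if $f(x)\le r$.
\end{itemize}

We first describe $\A$ and $\D$ in terms of the order alone.

\begin{proposition}\label{p1}
Let $f\in\C(X)$.
\begin{itemize}
\item[i)] $f\in\A$ if and only if the minorants of $f$ in $\C(X)$ form a chain.
\item[ii)] $f\in\D$ if and only if the majorants of $f$ in $\C(X)$ form a chain.
\end{itemize}
Consequently, $T(\A)=\A$ and $T(\D)=\D$ for every fully order preserving $T$.
\end{proposition}

\begin{proof}
i) Let $f\in\A$ and $k\le f$. By (a), all minorants of $k$ in $\A$ have the form
$f+t$ with $t\in\re$. By \eqref{sup}, so does $k$, and such functions form a
chain. Conversely, suppose that the minorants of $f$ form a chain. By (a), those
lying in $\A$ differ from one another by constants. Their supremum is $f$, which
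is proper, so $f\in\A$.

ii) The majorants of $\delta_{x,r}$ in $\C(X)$ are the functions $\delta_{x,s}$
with $s\ge r$, which form a chain. If $f\notin\D$, then $f$ is finite at two
points $x\ne x'$, and it has the incomparable majorants $\delta_{x,f(x)}$ and
$\delta_{x',f(x')}$.
\end{proof}

Next we show that a normalized operator acts separately on the argument and on
the value of a function.

\begin{proposition}\label{p2}
Let $T$ be fully order preserving, with $T(0)=0$. Then there are an increasing
bijection $g:\re\to\re$ with $g(0)=0$ and a bijection $\varphi:X\to X$ such
that, with the convention $g(+\infty)=+\infty$,
\begin{equation}\label{point}
T(f)=g\circ f\circ\varphi\qquad\text{for all } f\in\C(X).
\end{equation}
\end{proposition}

\begin{proof}
By (a), the constants are exactly the members of $\A$ comparable with $0$. Since
$T(\A)=\A$ and $T(0)=0$, the operator $T$ restricts to an increasing bijection
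$g$ of $\re$, with $g(0)=0$.

By (b), comparability divides $\D$ into the classes
$\D_x=\{\delta_{x,r}:r\in\re\}$, $x\in X$. Since $T(\D)=\D$, these classes are
permuted by $T$. So there is a bijection $\varphi$ of $X$ with
$T(\D_{\varphi(x)})=\D_x$ for all $x$.

Fix $x\in X$ and $r\in\re$, and write $T(\delta_{\varphi(x),r})=\delta_{x,s}$.
The largest constant below $\delta_{\varphi(x),r}$ is $r$, and the largest
constant below $\delta_{x,s}$ is $s$. Hence $s=g(r)$. By (c), for every
$f\in\C(X)$,
$$
f(\varphi(x))\le r\iff f\le\delta_{\varphi(x),r}\iff
T(f)\le\delta_{x,g(r)}\iff T(f)(x)\le g(r).
$$
As $r$ is arbitrary and $g$ is an increasing bijection,
$T(f)(x)=g(f(\varphi(x)))$.
\end{proof}

To identify $g$ and $\varphi$, we apply \eqref{point} to affine functions.

\begin{proposition}\label{p3}
In Proposition \ref{p2}, $g(t)=\tau t$ and $\varphi(x)=Ex+c$ for some $\tau>0$,
some $c\in X$ and some continuous automorphism $E$ of $X$.
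\end{proposition}

\begin{proof}
Fix a nonzero $u\in X^*$ and $t\in\re$. The functions $u+t$ and $u$ are
comparable members of $\A$, and hence so are $T(u+t)$ and $T(u)$. By (a) and
\eqref{point}, the difference
$$
g\big(\langle u,\varphi(x)\rangle+t\big)-g\big(\langle u,\varphi(x)\rangle\big)
$$
does not depend on $x$. Since $\varphi$ is onto, $\langle u,\varphi(x)\rangle$
takes every real value $s$. Comparing the values $s$ and $0$, we get
$$
g(s+t)-g(s)=g(t)\qquad\text{for all } s,t\in\re.
$$
Put $\tau=g(1)>0$. Then $g(t)=\tau t$ for rational $t$ by additivity, and for
all $t$ by monotonicity.

Now \eqref{point} gives $u\circ\varphi=\tau^{-1}T(u)\in\A$ for every $u\in X^*$.
Set $c=\varphi(0)$ and $Ex=\varphi(x)-c$. Then $E$ is a bijection, and
\begin{equation}\label{weak}
u\circ E\in X^*\qquad\text{for all } u\in X^*,
\end{equation}
because $u\circ E$ belongs to $\A$ and vanishes at $0$. Since $X^*$ separates
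points, \eqref{weak} shows that $E$ is linear. It also shows that the graph of
$E$ is closed, being the intersection over $u\in X^*$ of the closed sets
$\{(x,z):\langle u,z\rangle=\langle u,Ex\rangle\}$. So $E$ is continuous.
\end{proof}

We can now prove the main theorem of \cite{IRS}.

\begin{Thm}\label{t1}
An operator $T:\C(X)\to\C(X)$ is fully order preserving if and only if
\begin{equation}\label{main}
T(f)(x)=\tau f(Ex+c)+\langle w,x\rangle+\beta\qquad(f\in\C(X),\ x\in X)
\end{equation}
for some $\tau>0$, $c\in X$, $w\in X^*$, $\beta\in\re$ and some continuous
automorphism $E$ of $X$.
\end{Thm}

\begin{proof}
Multiplication by $\tau>0$, composition with $x\mapsto Ex+c$, and addition of a
member of $\A$ are order preserving maps of $\C(X)$, and each has an inverse of
the same kind. Hence \eqref{main} defines a fully order preserving operator.

Conversely, let $T$ be fully order preserving. By Proposition \ref{p1},
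$T(0)=\langle w,\cdot\rangle+\beta$ for some $w\in X^*$ and $\beta\in\re$. The
operator $f\mapsto T(f)-T(0)$ is then fully order preserving and fixes $0$.
Applying Propositions \ref{p2} and \ref{p3} to it gives \eqref{main}.
\end{proof}

The hypothesis $X\ne\{0\}$ served only to provide a nonzero functional, and it
cannot be dropped: $\C(\{0\})=\re$, and every increasing bijection of $\re$ is
fully order preserving.

We also note that the argument up to and including \eqref{weak} holds verbatim
in any nonzero Hausdorff locally convex space. There, \eqref{weak} says that $E$
is linear and continuous for the weak topology. The same is true of $E^{-1}$, as
one sees by considering $T^{-1}$. Thus the proof also gives the representation
\eqref{main} in that setting, with $E$ a linear homeomorphism for the weak
topology; this extension is already known (see \cite{AG}, \cite{Leu}).

As in \cite{IRS}, the theorem determines the order preserving
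\emph{involutions}, i.e., the order preserving operators $T$ such that
$T\circ T$ is the identity. We write $E^*$ for the adjoint of $E$ and $I$ for
the identity of $X$.

\begin{Cor}\label{c1}
An operator $T:\C(X)\to\C(X)$ is an order preserving involution if and only if
$$
T(f)(x)=f(Ex+c)+\langle w,x\rangle-\tfrac12\langle w,c\rangle
\qquad(f\in\C(X),\ x\in X),
$$
where $E$ is a continuous automorphism of $X$, $c\in X$ and $w\in X^*$ satisfy
$E^2=I$, $Ec=-c$ and $E^*w=-w$.
\end{Cor}

\begin{proof}
An order preserving involution is fully order preserving, so it suffices to
decide when \eqref{main} is an involution. For such an operator,
$$
T(T(f))(x)=\tau^2f(E^2x+Ec+c)+\langle\tau E^*w+w,x\rangle
+\tau\langle w,c\rangle+(\tau+1)\beta.
$$
Suppose that this always equals $f(x)$. Taking $f=0$ gives $\tau E^*w=-w$ and
$(\tau+1)\beta=-\tau\langle w,c\rangle$. Taking $f=1$ then gives $\tau=1$, and
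letting $f$ range over $X^*$ gives $E^2=I$ and $Ec=-c$. Conversely, under these
conditions the right hand side is $f(x)$.
\end{proof}

\section{The order reversing case}\label{s3}

Let $\C_{w^*}(X^*)$ be the set of weak$^*$ lower semicontinuous proper convex
functions on $X^*$. The Fenchel conjugate of $f\in\C(X)$ is
$f^*(u)=\sup_{x\in X}\{\langle u,x\rangle-f(x)\}$.

\begin{Def}\label{d2}
An operator $S:\C(X)\to\C_{w^*}(X^*)$ is {\rm fully order reversing} if it is
onto and $f\le k\Leftrightarrow S(f)\ge S(k)$ for all $f,k\in\C(X)$.
\end{Def}

The Fenchel--Moreau theorem for the dual pair $(X,X^*)$ (see
\cite[Chapter I, Section 4]{ET}) states that $F(f)=f^*$ defines a bijection
$F:\C(X)\to\C_{w^*}(X^*)$, with inverse
$F^{-1}(p)(x)=\sup_{u\in X^*}\{\langle u,x\rangle-p(u)\}$. Both $F$ and $F^{-1}$
visibly reverse the order, so $F$ is fully order reversing. The second theorem
of \cite{IRS} now follows from the first, by the same reduction as in that
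paper.

\begin{Thm}\label{t2}
An operator $S:\C(X)\to\C_{w^*}(X^*)$ is fully order reversing if and only if
\begin{equation}\label{rev}
S(f)(u)=\tau f^*(H^*u+v)+\langle u,y\rangle+\rho\qquad(f\in\C(X),\ u\in X^*)
\end{equation}
for some $\tau>0$, $v\in X^*$, $y\in X$, $\rho\in\re$ and some continuous
automorphism $H$ of $X$.
\end{Thm}

\begin{proof}
The operator $S$ is fully order reversing if and only if $F^{-1}\circ S$ is
fully order preserving. By Theorem \ref{t1}, this means that $S=F\circ T$ with
$T$ as in \eqref{main}. For such a $T$, the substitution $z=Ex+c$ gives
\begin{align*}
(T(f))^*(u)
&=\sup_{z\in X}\big\{\langle u-w,E^{-1}(z-c)\rangle-\tau f(z)\big\}-\beta\\
&=\tau f^*\big(\tau^{-1}(E^{-1})^*(u-w)\big)-\langle u-w,E^{-1}c\rangle-\beta.
\end{align*}
This is the right hand side of \eqref{rev}, with
$$
H=\tau^{-1}E^{-1},\qquad v=-H^*w,\qquad y=-E^{-1}c,\qquad
\rho=-\langle w,y\rangle-\beta.
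$$
Given $\tau,H,v,y,\rho$, these equations can be solved successively for $E$,
$w$, $c$ and $\beta$. Hence the operators $F\circ T$ are exactly those of the
form \eqref{rev}.
\end{proof}

\end{document}
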